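\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{ex}[thm]{EXAMPLE}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{problem}[thm]{PROBLEM}

\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Conf}{{\rm Conf}}

\begin{document}

\title{Rigidity and non-classification of amenable odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Steinitz order classifies $\mZ^n$-odometers up to topological orbit equivalence. In this work, we show that the odometers of amenable groups admit no classification by invariants. For every infinite Steinitz number, there is a finitely generated amenable group for which orbit equivalence among the odometers of that order is not an analytic relation. There are also continuum many amenable odometers of that order, no two of which are stably orbit equivalent. Both results come from a rigidity theorem: the orbit relation of an amenable odometer can retain the coarse geometry of any prescribed finitely generated, residually finite amenable group, and can be incompatible with every free action of every countable group.
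\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Hurder and Lukina \cite{HL} attach a Steinitz order and a type to the odometers of an arbitrary group, and ask for a classification of the odometers which share their invariants. For the groups $\mZ^n$, the work of Giordano, Matui, Putnam and Skau \cite{GMPS} says exactly what the Steinitz order measures: it is a complete invariant of topological orbit equivalence. In measurable dynamics, the theorem of Ornstein and Weiss \cite{OW} shows that orbit equivalence does not distinguish $\mZ^n$ from any other infinite amenable group. One might therefore expect the Steinitz order, or at worst some finer algebraic invariant, to classify all amenable odometers up to orbit equivalence. In this paper, we show that there is no such invariant, and that the reason is a form of orbit equivalence rigidity for amenable groups. We begin with the notions needed to state the results.

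\subsection{Types and orbit equivalence}

An \emph{odometer} $(\fX,\Gamma,\Phi)$ is a minimal equicontinuous action of a countable group $\Gamma$ on a Cantor space $\fX$. We call it \emph{amenable} if $\Gamma$ is amenable. It is an inverse limit of actions on finite sets $\Gamma/\Gamma_\ell$, and its \emph{Steinitz order} is the formal infinite product of primes $\xi={\rm lcm}\{[\Gamma:\Gamma_\ell]\mid \ell>0\}$. Its \emph{type} is the class of $\xi$ up to finite factors \cite{HL}.

\begin{defn}
Two Cantor actions are \emph{orbit equivalent} if a homeomorphism carries the orbits of one onto the orbits of the other. They are \emph{stably orbit equivalent} if this holds after restricting the orbit relations to non-empty clopen subsets.

Let a countable group $\Lambda$ act by homeomorphisms on a Hausdorff space $\fZ$. A \emph{local embedding} of $(\fX,\Gamma,\Phi)$ in $(\fZ,\Lambda)$ is a continuous injection $f\colon U\to\fZ$, defined on a non-empty clopen set $U\subset\fX$, which sends points in the same $\Gamma$-orbit to points in the same $\Lambda$-orbit.
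\end{defn}

No continuity is required of the orbit cocycles. Return equivalence, as used in \cite{HL}, implies stable orbit equivalence, and a stable orbit equivalence is a local embedding.

An odometer has a unique invariant probability measure, whose values on clopen sets are the fractions in $[0,1]$ with denominator dividing $\xi$. Thus the Steinitz order is an invariant of orbit equivalence, and the type is an invariant of stable orbit equivalence.

\subsection{Regular maps}

A \emph{marked group} $(L,T)$ is a group with a finite tuple $T$ of generators, in which repetitions and the identity are allowed. An $L$-set $Q$ is regarded as a graph, with edges $\{q,tq\}$ for $t\in T$, and its subsets are regarded as induced subgraphs. The following notion is taken from Benjamini, Schramm and Tim\'ar \cite{BST}.

\begin{defn}
A map between the vertex sets of two graphs is \emph{$R$-regular} if it is at most $R$-to-one, and sends adjacent vertices to vertices at distance at most $R$.
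\end{defn}

The composition of an $R$-regular map and an $R'$-regular map is $RR'$-regular.

\subsection{Results}

Let $\cW$ be the Cantor space of all sets of finite binary words. Call $W\in\cW$ \emph{well-founded} if no infinite binary sequence has infinitely many prefixes in $W$.

\begin{thm}\label{thm-main1}
Let $\xi$ be an infinite Steinitz number. There is a finitely generated amenable group $\Gamma$, and a continuous family $\{(\fX,\Gamma,\Phi_W)\mid W\in\cW\}$ of odometers of Steinitz order $\xi$, such that:
\begin{enumerate}
\item if $W$ is well-founded, then $\Phi_W$ has the same orbits as the $\mZ$-odometer of order $\xi$;
\item otherwise, $\Phi_W$ is not stably orbit equivalent to any free action of any countable group.
\end{enumerate}
\end{thm}

The well-founded sets form a complete coanalytic subset of $\cW$, and so we obtain:

\begin{cor}\label{cor-main}
Neither orbit equivalence nor stable orbit equivalence is an analytic relation on the $\Gamma$-odometers of order $\xi$. In particular, neither is Borel reducible to an analytic equivalence relation.
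\end{cor}

This excludes, as complete invariants, all countable structures and all separable $C^*$-algebras which are assigned to the action in a Borel way. It applies for example to dimension groups, homology groups, topological full groups and crossed products, and to any countable list of these. In contrast, minimal $\mZ^n$-actions are classified by a countable ordered group \cite{GPS95,GMPS}, and Melleray \cite{Melleray} found the exact complexity of this classification for $n=1$.

Our second result says that the Steinitz order is as far from complete as cardinality allows.

\begin{thm}\label{thm-main2}
For every infinite Steinitz number $\xi$, there are continuum many odometers of finitely generated amenable groups with Steinitz order $\xi$, none of which has a local embedding in another. In particular, no two are stably orbit equivalent.
\end{thm}

The phenomenon behind these theorems is the following.

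\begin{thm}\label{thm-main3}
Let $H$ be a finitely generated, residually finite amenable group, and let $\xi$ be an infinite Steinitz number. There is an odometer of order $\xi$, of a finitely generated amenable group, with the following property. If it has a local embedding in $(\fZ,\Lambda)$, then:
\begin{enumerate}
\item the action of $\Lambda$ on $\fZ$ is not free;
\item there is a marked subgroup $\Lambda_0\subset\Lambda$ and a constant $R$, such that every finite $H$-set has an $R$-regular map to the $\Lambda_0$-set $\fZ$.
\end{enumerate}
\end{thm}

Example~\ref{ex-free} gives odometers with the same rigidity which are topologically free and essentially free.

Cortez and Medynets \cite{CM}, and Hurder and Lukina \cite{HL2020}, proved rigidity theorems for odometers under \emph{continuous} orbit equivalence, where the cocycle is assumed to be locally constant. Ioana \cite{Ioana} proved rigidity for measurable cocycles when the group has property (T). Theorem~\ref{thm-main3} makes neither assumption. The rigidity is invisible to invariant measures: Glasner and Liu \cite{GL} have shown that every minimal Cantor action of an amenable group has the same invariant measures as some minimal homeomorphism.

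Our proofs use points with large stabilizers. They do not decide the case of free actions, which is the original setting of the program of Giordano, Putnam and Skau \cite{GPS04}.

\begin{problem}
Is the Steinitz order a complete invariant of orbit equivalence for \emph{free} odometers of amenable groups?
\end{problem}

\subsection{Method}

The level sets of an orbit cocycle are closed, so the cocycle has an ordinal rank, as in the theory of Baire class one functions \cite{KL}. In our odometers, a subgroup $G$ has many finite orbits, and each is approximated by copies of all of its finite covers. Wherever the rank does not drop on such a cover, the cocycle is inherited from the finite orbit. We show that it must be inherited on geometrically large sets, as otherwise the drops accumulate beyond any ordinal.

The generators of $G$ move many particles at once through the Cayley graph of a second group, each by at most $1/\sigma$ of an edge. Amenability depends on the sum of the \emph{squares} of these displacements, while the loss of rank depends on their \emph{sum}. We make the first small and the second large, and iterate. The use of squares to prove amenability goes back to Bartholdi and Vir\'ag \cite{BV}, and amenable groups containing distorted expanders appear in the work of Brieussel and Zheng \cite{BZ}. We also use the expanders of Kassabov \cite{Kassabov}, and the tensorization argument of Bobkov and Houdr\'e \cite{BH}.

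\subsection{Structure}

Section~\ref{sec-basics} collects the required facts about amenability and expanders.

Section~\ref{sec-construction} gives one step of the construction, and its two estimates.

Section~\ref{sec-descent} iterates the construction and carries out the ordinal argument.

Section~\ref{sec-proofs} contains the proofs of the results above.

Section~\ref{sec-examples} gives further examples.

\section{Marked groups}\label{sec-basics}

\subsection{Amenability}

For a finite set $\Omega$, we regard $L\wr\Sym(\Omega)$ as the group of permutations of $\Omega\times L$ which commute with the right action of $L$. Its elements have the form $g(u,l)=(gu,g|_u\,l)$, and the elements $g|_u\in L$ are the \emph{sections} of $g$. The same formula defines an action on $\Omega\times Q$ for every $L$-set $Q$.

For a marked group $(L,T)$, set
$$\e(L)=\inf_\mu\ \max_{t\in T}\ \|t\mu-\mu\|_1 \ ,$$
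where $\mu$ runs over the probability measures on $L$. By Reiter's criterion, $L$ is amenable exactly when $\e(L)=0$. One may equally use measures on any free $L$-set, as such a set maps equivariantly to $L$. A direct product is marked by the union of the markings.

\begin{lemma}\label{lem-reiter}
If $H$ is amenable, then $\e(L\times H)\leq\e(L)$. If $(G,S)$ is a marked subgroup of $L\wr\Sym(\Omega)$, and all sections of elements of $S$ lie in $T^{\pm1}\cup\{1\}$, then $\e(G)\leq|\Omega|\,\e(L)$.
\end{lemma}
\proof
For the first claim, use product measures. For the second, use the measure on $L\wr\Sym(\Omega)$ for which the permutation is uniform and the sections are independent with law $\mu$.
\endproof

\subsection{Expanders}

We use two published results. The groups $\Alt(r)$ have generating sets of bounded size whose Kazhdan constants are bounded away from zero \cite{Kassabov}. The group $EL_3(\mZ[x_1,\ldots,x_5])$ generated by the elementary matrices has property (T), a theorem of Shalom and Vaserstein which is extended to all finitely generated rings in \cite{EJ}.

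\begin{lemma}\label{lem-expander}
There are absolute constants $d_0,C_0\in\mN$ with the following property. Let $p$ be an odd prime, and let $K=\Alt(bp^3)^N\times\Alt(b'p^3)^{N'}$, where $b,b'\geq1$ and $0\leq N,N'\leq p^5$. Then $K$ has a marking $S$ of length $d_0$ such that, for every transitive $K$-set $O$ and every real function $f$ on $O$,
\begin{equation}\label{eq-poincare}
\mE_{x,y}\,|f(x)-f(y)|\leq C_0\sum_{s\in S}\mE_x\,|f(sx)-f(x)| \ ,
\end{equation}
where $x$ and $y$ are independent and uniform in $O$.
\end{lemma}
\proof
Put $r=bp^3$. The perfect group $A=SL_3(\mF_p)$ acts on $b$ copies of $\mF_p^3$, and so lies in $\Alt(r)$. The element $\iota={\rm diag}(-1,-1,1)$ is a product of $a\geq r/4$ disjoint transpositions, with $a$ even.

Every element of $\Alt(r)$ is a product of at most $16$ conjugates of $\iota$. Indeed, the identity $(12)(34)\cdot(13)(24)=(14)(23)$ shows that an even involution with at most $a$ transpositions is a product of two conjugates of $\iota$. Hence any even involution is a product of at most four. An even permutation is a product of two involutions of equal parity. If both are odd, split a transposition $\tau_i$ off each, and write $\tau_1\tau_2=(\tau_1\tau)(\tau\tau_2)$ with $\tau$ a transposition disjoint from both. This gives a product of at most four even involutions.

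Evaluation at $N$ distinct points of $\mF_p^5$ maps $EL_3(\mZ[x_1,\ldots,x_5])$ onto $A^N$. Mark $\Alt(r)^N$ by the image of a fixed finite generating set, together with Kassabov's generators of the diagonal copy of $\Alt(r)$. Treat the other factor of $K$ in the same way. By the previous paragraph, the resulting tuple $S$ generates $K$.

In a unitary representation, a unit vector which is $\delta$-invariant under $S$ is $O(\delta)$-invariant under $A^N$ and under the diagonal. By the bound $16$, it is $O(\delta)$-invariant under each simple factor of $K$. If $\delta$ is less than an absolute constant, each simple factor thus has a nonzero fixed vector, and an irreducible representation with this property is trivial. So $(K,S)$ has a uniform spectral gap. This is \eqref{eq-poincare} for indicator functions, and integration over level sets gives the general case.
\endproof

\section{The basic construction}\label{sec-construction}

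In this section, $(L,T)$ is an arbitrary marked group with $D$ generators. The letter $C$ denotes constants which depend only on $D$, and $p$ is a prime which is sufficiently large in terms of $D$. Set
$$\sigma=p^4 \ ,\qquad n=p^3 \ ,\qquad k=\lceil\sigma\log\sigma\rceil \ ,\qquad h=\sigma^{-1}(\log\sigma)^{-3/4} \ ,\qquad \lambda=\log(4D) \ .$$

\subsection{The group $G(L,p)$}

For each $l\in L$ and $t\in T$, join $l$ to $tl$ by an \emph{arc} consisting of $\sigma$ edges. This gives a graph $\Delta=(V,E)$, on which $L$ acts freely from the right. The quotient $\overline\Delta$ is a bouquet of $D$ cycles of length $\sigma$.

A \emph{flag} is an incident pair $(v,e)\in V\times E$, and a \emph{slot} is a flag together with an integer in $\{1,\ldots,n\}$. The \emph{block} of a vertex or edge is the set of slots which involve it. Let $\Omega$ be the set of slots of $\overline\Delta$, so that $|\Omega|=2D\sigma n$. We identify the slots of $\Delta$ with $\Omega\times L$, by letting $\Omega\times\{l\}$ be the slots whose vertex is $l$, or is interior to one of the $D$ arcs starting at $l$.

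Let $K_V$ be the product of the alternating groups of the vertex blocks of $\overline\Delta$, and define $K_E$ likewise for the edge blocks. Each acts $L$-equivariantly on the slots of $\Delta$, preserving the corresponding blocks. Mark both groups by Lemma~\ref{lem-expander}, making one choice for each $p$.

\begin{defn}
$G=G(L,p)$ is the subgroup of $L\wr\Sym(\Omega)$ generated by $K_V$ and $K_E$, marked by the union $S$ of their markings.
\end{defn}

The marking $S$ has length $2d_0$. Its sections lie in $T^{\pm1}\cup\{1\}$, and are given by formulas which do not depend on $L$.

\begin{lemma}\label{lem-fibers}
Let $Q$ be an $L$-set. For $q\in Q$ and $t\in T$, the subset $\Omega\times\{q,tq\}$ of the $G$-set $\Omega\times Q$ is connected. Hence for $u\in\Omega$ and $A\subset Q$, the map $q\mapsto(u,q)$ from $A$ to $\Omega\times A$ is $2|\Omega|$-regular.
\end{lemma}
\proof
It suffices to treat $Q=L$. Every block is connected. The set $\Omega\times\{q\}$ is a union of vertex blocks, which are linked by the edge blocks it contains. The block of the last edge of the arc from $q$ to $tq$ lies in $\Omega\times\{q,tq\}$, and meets both fibers.
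\endproof

\subsection{Almost invariant measures}

Let $|v|$ be the distance in $\Delta$ from $v$ to the vertex $1\in L$. For an edge $e$, let $|e|$ be the smaller of the values at its endpoints. The edges with $r\sigma\leq|e|<(r+1)\sigma$ lie on at most $(2D)^{r+1}$ arcs. Hence there is a probability measure $w$ on $E$, with $w(e)$ proportional to $\exp(-\lambda|e|/\sigma)$, and each $L$-orbit of edges has mass at most $C/\sigma$.

\begin{prop}\label{prop-reiter}
$\e(G(L,p))\leq Cp^{-1/2}$.
\end{prop}
\proof
For $x\in L\wr\Sym(\Omega)$, let $U(x)$ be the sum of the numbers $|v|$ over the vertices $v$ of the slots $x(u,1)$, $u\in\Omega$. Put $\theta=\lambda/\sigma$. The function $e^{-\theta U}$ is summable, and the probability measure proportional to it is $K_V$-invariant.

Fix $x$, and consider $U(\kappa x)$ for a uniform $\kappa\in K_E$. Each summand depends on the value of $\kappa$ at one point of $\Omega$, and varies by at most $1$. Reveal the values of $\kappa$ one at a time. The conditional laws for two possible next values are matched by a $3$-cycle of unused values, so the martingale differences are at most $3$. The Azuma--Hoeffding bound gives $\mE\, e^{a(U-\mE U)}\leq e^{9|\Omega|a^2/2}$ for real $a$.

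By Jensen's inequality, the density $\phi=e^{-\theta U}/\mE\, e^{-\theta U}$ on the orbit $K_E\,x$ then satisfies $\mE\,\phi^2\leq e^{18|\Omega|\theta^2}$. As $|\Omega|\theta^2\leq C/p$, we get $\mE|\phi-1|\leq Cp^{-1/2}$. Thus our measure is within $Cp^{-1/2}$ of a $K_E$-invariant measure.
\endproof

\subsection{An isoperimetric inequality}

Give the flag $(v,e)$ the probability $\pi(v,e)=w(e)/2$, and let $\mu$ be the law of its vertex. A tuple $e\in E^i$ spans a cube with $2^i$ corners in $V^i$. For a function $f$ on $V^i$, let $\bar f(e)$ be its average over these corners. Put $I(a)=a(1-a)$. The point of the next lemma is that the constant does not depend on $i$.

\begin{lemma}\label{lem-iso}
For all $i\geq1$ and $f\colon V^i\to[0,1]$,
$$I\Big(\int f\,d\mu^i\Big)\leq C\sigma\sqrt{\log\sigma}\ \Big(\int I(\bar f)\,dw^i+\sigma^{-2}\Big) \ .$$
\end{lemma}
\proof
Identify each cube with $\{\pm1\}^i$, with coordinates $\chi_j$, and let $\delta_j(e)$ be the average of $f\chi_j$ over the cube $e$. Put $b=(\sum_j\delta_j^2)^{1/2}$. We first show that, for some $C_1$ depending only on $D$,
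\begin{equation}\label{eq-bobkov}
I\Big(\int f\,d\mu^i\Big)\leq\int\sqrt{I(\bar f)^2+C_1^2\sigma^2b^2}\ dw^i \ .
\end{equation}

Let $i=1$, and put $\vartheta(a)=\min(a,a^2)$. Choose a geodesic $\gamma_v$ from $1$ to each vertex $v$, and for $e\in\gamma_v$ write $r=(|v|-|e|)/\sigma$. Let $A$ and $B$ be the sums of $b(e)$ over the edges of $\gamma_v$ with $\sigma b(e)\geq1$ and $\sigma b(e)<1$, respectively. Then $|f(v)-f(1)|\leq\min(1,2A+2B)$. Since $\sum_{e\in\gamma_v}(1+r)^{-2}\leq\sigma$, the Cauchy--Schwarz inequality gives
$$(f(v)-f(1))^2\leq4A+8B^2\leq\frac8\sigma\sum_{e\in\gamma_v}(1+r)^2\,\vartheta(\sigma b(e)) \ .$$
Fix $e$. If $e\in\gamma_v$ then $\mu(v)\leq Cw(e)(4D)^{-r}$, and at most $C\sigma(2D)^j$ such vertices have $j\leq r<j+1$. So the sum of $\mu(v)(1+r)^2$ over these vertices is at most $C\sigma w(e)$. Therefore
$$I\Big(\int f\,d\mu\Big)-\int I(\bar f)\,dw={\rm Var}_w(\bar f)\leq\int(f-f(1))^2\,d\mu\leq C\int\vartheta(\sigma b)\,dw \ .$$
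Now $\sqrt{y^2+a^2}-y\geq\frac23\vartheta(a)$ for $0\leq y\leq\frac14$, and $\vartheta(C_1a)\geq C_1\vartheta(a)$ for $C_1\geq1$. This proves \eqref{eq-bobkov} for $i=1$.

For $i>1$, apply the case $i=1$ to the integral of $f$ over the last $i-1$ variables. For each first edge $e_1$, apply the inductive hypothesis to the average of $f$ over the two endpoints of $e_1$. Minkowski's inequality, in the form $\sqrt{(\int F_1)^2+(\int F_2)^2}\leq\int\sqrt{F_1^2+F_2^2}$, then gives \eqref{eq-bobkov} with the same $C_1$.

It remains to bound $b$ on a cube where $b>0$. The function $\ell=\sum_j\delta_j\chi_j/b$ exceeds $a>0$ with probability at most $e^{-a^2/2}$. So for $a\geq1$,
$$b=\mE(f\ell)\leq a\bar f+\mE(\ell-a)^+\leq a\bar f+e^{-a^2/2} \ .$$
The same bound holds with $1-f$ in place of $f$. Taking $a=2\sqrt{\log\sigma}$, we obtain $b\leq4\sqrt{\log\sigma}\,I(\bar f)+\sigma^{-2}$. Substituting in \eqref{eq-bobkov} completes the proof.
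\endproof

\subsection{Configurations}

Let $0\leq i\leq k$, and note that $k\leq|\Omega|$. For non-empty $L$-sets $Q_1,\ldots,Q_i$, let
$$\Conf(Q_1,\ldots,Q_i)\subset(\Omega\times Q_1)\times\cdots\times(\Omega\times Q_i)$$
be the $G$-set of tuples whose $\Omega$-coordinates are distinct. Put $\cC_i=\Conf(L,\ldots,L)$, so $\cC_0$ is a point. A tuple $q\in Q_1\times\cdots\times Q_i$ defines a $G$-map $z\mapsto z\cdot q$ from $\cC_i$ to $\Conf(Q_1,\ldots,Q_i)$, which replaces each entry $(u_j,l_j)$ by $(u_j,l_jq_j)$. For $t\in T$, let $R_t\colon\cC_i\to\cC_i$ replace the last entry $(u_i,l_i)$ by $(u_i,l_it)$. Then
\begin{equation}\label{eq-shift}
(R_tz)\cdot(q_1,\ldots,q_i)=z\cdot(q_1,\ldots,q_{i-1},tq_i) \ .
\end{equation}

An element of $\cC_i$ is a tuple of slots of $\Delta$, so it lies over a tuple of vertices, a tuple of edges, and a tuple of flags. Call a tuple of any of these three kinds \emph{admissible} if no more than $n$ of its entries have the same image in $\overline\Delta$. Spread the $\mu^i$-mass of each admissible tuple of vertices uniformly over the configurations above it. This defines a measure $\nu_i^V$ on $\cC_i$, of mass at most $1$. In the same way, $w^i$ defines $\nu_i^E$ and $\pi^i$ defines $\nu_i$. Put
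$$m_i=\nu_i^V+\nu_i^E \ .$$
Forgetting the last entry carries $m_i$ to a measure which is at most $m_{i-1}$.

\begin{lemma}\label{lem-compare}
For $1\leq i\leq k$, we have $\nu_i(\cC_i)\geq1-\sigma^{-2}$. Each of the inequalities $\nu_i(z)\leq2\nu_i^V(z)$ and $\nu_i(z)\leq2\nu_i^E(z)$ holds outside a set of $\nu_i$-mass at most $\sigma^{-2}$.
\end{lemma}
\proof
Choose independent flags $(v_j,e_j)$ with law $\pi$. Call a tuple of flags \emph{crowded} if more than $\sqrt p$ of its vertices, or of its edges, have the same image in $\overline\Delta$. With $a=\lfloor\sqrt p\rfloor+1$, this has probability at most $C\sigma(Ck/\sigma)^a/a!$, which is less than $\sigma^{-2}/2$. The first claim follows.

All three measures are uniform above a given tuple of flags. If that tuple is not crowded, the ratio $\nu_i^V/\nu_i$ there equals $r_1\cdots r_i$, where
$$r_j=\frac{\mu(v_j)}{\pi(v_j,e_j)}\cdot\frac{n-a_j}{n\deg(v_j)-b_j} \ .$$
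Here $a_j$ counts the earlier flags with the same image as $(v_j,e_j)$, and $b_j$ counts the earlier vertices with the same image as $v_j$. Define $r_j$ by this formula if the first $j-1$ flags are not crowded, and put $r_j=1$ otherwise.

Given the earlier flags, $r_j$ has mean $1$. The weights of adjacent edges have ratio $1+O(1/\sigma)$, so $|r_j-1|\leq Cp^{-5/2}$. By Azuma's inequality, $\sum_j(r_j-1)\geq-1/2$ except with probability at most $\exp(-p^5/(Ck))<\sigma^{-2}/2$. When this inequality holds,
$$\log(r_1\cdots r_i)\geq-1/2-Ckp^{-5}>-\log2 \ .$$
The proof for $\nu_i^E$ is the same, with $r_j=2(n-a_j)/(2n-b_j)$, where $b_j$ now counts edges.
\endproof

\begin{prop}\label{prop-dominant}
Let $1\leq i\leq k$. If $B\subset\cC_i$ and $m_i(B)\leq h$, then $\cC_i\setminus B$ has a connected component ${\rm Dom}(B)$ of $\nu_i$-mass greater than $1-1/(8D)$. If also $m_i(B')\leq h$ and $t\in T$, then ${\rm Dom}(B)$ meets $R_t({\rm Dom}(B'))$.
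\end{prop}
\proof
Let $A$ be any union of components of $\cC_i\setminus B$. For an admissible $v\in V^i$, let $f(v)$ be the proportion of the configurations above $v$ which lie in $A$. Define $f'(e)$ in the same way for $e\in E^i$, and extend both functions by zero.

The configurations above an admissible $v$ form a single $K_V$-orbit, as they occupy at most $n$ of the $2n$ or more slots in each block of $\overline\Delta$. The same holds for edges and $K_E$. An edge of the graph $\cC_i$ which leaves $A$ ends in $B$. So \eqref{eq-poincare}, applied on each orbit, gives
$$\int|1_A-f|\,d\nu_i^V+\int|1_A-f'|\,d\nu_i^E\leq Ch \ .$$
By Lemma~\ref{lem-compare}, and since $\sigma^{-2}\leq h$, the same bound holds with $\nu_i$ in both integrals. As $I(a)\leq\min(a,1-a)$, it follows that
$$\int|f-f'|\,d\pi^i\leq Ch \ ,\qquad\int I(f')\,dw^i\leq Ch \ ,\qquad\Big|\nu_i(A)-\int f\,d\mu^i\Big|\leq Ch \ .$$
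The function $I$ is $1$-Lipschitz on $[0,1]$, so the first two bounds give $\int I(\bar f)\,dw^i\leq Ch$. By Lemma~\ref{lem-iso} we then have $I(\nu_i(A))\leq\delta$, where $\delta=C(\log\sigma)^{-1/4}$.

Thus every union of components has mass at most $2\delta$ or at least $1-2\delta$. The union of all components has mass at least $1-Ch$, by Lemma~\ref{lem-compare}. Adding the components one at a time, we find one of mass at least $1-4\delta$. This proves the first claim.

Right translation by $t$ changes $|e|$ by at most $\sigma$, so $\nu_i(R_tz)\geq\nu_i(z)/(4D)$. Hence $R_t({\rm Dom}(B'))$ has mass greater than $1/(8D)$, and must meet ${\rm Dom}(B)$.
\endproof

\section{Descent schemes}\label{sec-descent}

\subsection{The groups $G_j$}

Fix a marked, residually finite amenable group $H$, and let $D$ be $2d_0$ plus the length of its marking. Let $\bp=(p_0,p_1,\ldots)$ be a sequence of primes. Write $\sigma_j$ and $\Omega_j$ for the data associated to $p_j$, and put $P_j=\prod_{i<j}2|\Omega_i|$. Call $\bp$ \emph{rapid} if each $p_j$ is large enough for Section~\ref{sec-construction}, and
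\begin{equation}\label{eq-rapid}
(\log\sigma_j)^{1/4}>4(j+1)P_j\quad\text{for all }j\geq0 \ .
\end{equation}
We fix a rapid sequence.

For each $r$, let $G_r^{(r)}$ be the trivial group with $2d_0$ generators, and put $G_j^{(r)}=G(G_{j+1}^{(r)}\times H,p_j)$ for $j<r$. There are surjections of marked groups $G_j^{(r+1)}\to G_j^{(r)}$. Let $G_j$ be the marked group in which a word is trivial exactly when it is trivial in every $G_j^{(r)}$. A word is trivial in $G(L,p)$ exactly when it acts trivially on $\Omega$ and its sections are trivial in $L$. Therefore
$$G_j=G(L_{j+1},p_j) \ ,\quad\text{where }L_{j+1}=G_{j+1}\times H \ .$$
We regard $G_j$-sets as $L_j$-sets on which $H$ acts trivially.

\begin{prop}\label{prop-amenable}
The group $G_0$ is residually finite and amenable.
\end{prop}
\proof
Each $G_0^{(r)}$ has a subgroup of finite index which embeds in a finite power of $H$. So it is residually finite, and hence so is $G_0$. Lemma~\ref{lem-reiter} and Proposition~\ref{prop-reiter} give $\e(G_0)\leq P_j\,\e(G_j)\leq CP_j\,p_j^{-1/2}$, which tends to $0$ by \eqref{eq-rapid}.
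\endproof

\subsection{Thin schemes}

The next definition records the behavior of the rank of a cocycle near finite orbits.

\begin{defn}
A \emph{descent scheme} for a marked group $L$ is a collection of \emph{positions} $P$, each equipped with a finite non-empty $L$-set $O_P$ and an ordinal-valued function $\rho_P$ on $O_P$, together with:
\begin{enumerate}
\item a position, the \emph{root}, whose set is a point;
\item for each $P$ and each map $\psi\colon O'\to O_P$ of finite non-empty $L$-sets, a position $P'$ with $O_{P'}=O'$ and $\rho_{P'}\leq\rho_P\circ\psi$.
\end{enumerate}
We call $P'$ the \emph{successor} of $P$ along $\psi$. Its \emph{stationary set} is the subgraph of $O'$ on which $\rho_{P'}=\rho_P\circ\psi$. The scheme is \emph{bounded by} $\beta$ if all values of all $\rho_P$ are less than $\beta$.
\end{defn}

\begin{defn}
A family of graphs is \emph{large} if there are $j\geq1$ and $R$, such that every finite $L_j$-set has an $R$-regular map to a member of the family. A descent scheme is \emph{thin} if there is no position for which the stationary sets of its successors form a large family.
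\end{defn}

\begin{thm}\label{thm-descent}
There is no thin descent scheme for $G_0$.
\end{thm}

The proof uses the natural (Hessenberg) sum $\oplus$ of ordinals. It is commutative and strictly increasing in each argument, and the ordinals less than $\omega^\alpha$ are closed under it. In the next two lemmas, $c$ is a positive integer.

\begin{lemma}\label{lem-restrict}
If $G(L,p)$ has a thin scheme bounded by $\omega^\alpha c$, then $L$ has a thin scheme bounded by $\omega^\alpha c\,|\Omega|$.
\end{lemma}
\proof
Take the positions $P$ with $O_P=\Omega\times Q$ for a finite $L$-set $Q$, and equip them with the set $Q$ and the function $q\mapsto\bigoplus_{u\in\Omega}\rho_P(u,q)$. Successors are taken along the induced maps $\Omega\times Q'\to\Omega\times Q$. The new root is the successor of the old root with set $\Omega$.

If $q$ is stationary in the new scheme, then all of $\Omega\times\{q\}$ is stationary in the old one. By Lemma~\ref{lem-fibers}, each new stationary set has a $2|\Omega|$-regular map to the corresponding old one. So the new scheme is thin.
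\endproof

We now come to the key step.

\begin{lemma}\label{lem-reduce}
If $G(L,p)$ has a thin scheme bounded by $\omega^\alpha c$, and $4c<(\log\sigma)^{1/4}$, then $L$ has a thin scheme bounded by $\omega^\alpha$.
\end{lemma}
\proof
Write $\rho_P=\omega^\alpha a_P+r_P$, with $0\leq a_P<c$ and $r_P<\omega^\alpha$. For a position with $O_P=\Conf(Q_1,\ldots,Q_i)$, and for $q\in Q_1\times\cdots\times Q_i$, put
$$\Psi(P,q)=\int_{\cC_i}a_P(z\cdot q)\,dm_i(z) \ .$$
Let $i\leq k$ be the largest integer for which there is such a pair with $\Psi(P,q)\leq2c-ih/2$. The root shows that $0$ has this property. Since $\Psi\geq0$ and $kh>4c$, we have $i<k$. Fix such a pair $(P,q)$.

An \emph{extension} consists of a finite $L$-set $Q$ and a position $P'$ such that
$$O_{P'}=\Conf(Q_1,\ldots,Q_i,Q) \ ,\qquad\rho_{P'}\leq\rho_P\circ{\rm pr} \ ,$$
where ${\rm pr}$ forgets the last entry. For $y\in Q$, let
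$$B(P',y)=\{z\in\cC_{i+1}\mid a_{P'}(z\cdot(q,y))<a_P({\rm pr}(z)\cdot q)\} \ .$$
As ${\rm pr}_*m_{i+1}\leq m_i$, we have $\Psi(P',(q,y))\leq\Psi(P,q)-m_{i+1}(B(P',y))$. The maximality of $i$ then gives
\begin{equation}\label{eq-small}
m_{i+1}(B(P',y))<h/2\quad\text{for every extension and every }y \ .
\end{equation}
Fix a finite set $F\subset\cC_{i+1}$ whose complement has $m_{i+1}$-mass at most $h/2$, and define a function on $Q$ by
$$\widetilde\rho_{P'}(y)=\bigoplus_{z\in F\setminus B(P',y)}r_{P'}(z\cdot(q,y))\ <\ \omega^\alpha \ .$$

We claim that the extensions, with the sets $Q$ and these functions, form a scheme for $L$. The root is the successor of $P$ along ${\rm pr}$, with $Q$ a point. Given $P'$ and an $L$-map $\psi\colon Q'\to Q$, let $P''$ be the old successor of $P'$ along the induced map of configurations. It is again an extension.

Let $y\in Q'$. Then $B(P',\psi y)\subset B(P'',y)$. For $z\notin B(P'',y)$ we have $a_{P''}(z\cdot(q,y))=a_{P'}(z\cdot(q,\psi y))$, and so $r_{P''}(z\cdot(q,y))\leq r_{P'}(z\cdot(q,\psi y))$. Hence $\widetilde\rho_{P''}(y)\leq\widetilde\rho_{P'}(\psi y)$, which proves the claim. Moreover, if equality holds, then $z\cdot(q,y)$ is stationary in the old scheme for every $z\in F\setminus B(P'',y)$.

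It remains to show that the new scheme is thin. Let $y\in Q'$ be stationary. By \eqref{eq-small}, Proposition~\ref{prop-dominant} applies to the complement of $F\setminus B(P'',y)$. Let $A_y$ be the image of the resulting component under $z\mapsto z\cdot(q,y)$. It is a connected subset of the old stationary set, with at most $|F|$ points. If $ty$ is also stationary, where $t\in T$, then $A_y$ meets $A_{ty}$, by Proposition~\ref{prop-dominant} and \eqref{eq-shift}.

Choose a point $\varphi(y)\in A_y$ for each stationary $y$. Adjacent points are then sent to points at distance at most $2|F|$. For fixed $z$, the map $y\mapsto z\cdot(q,y)$ is injective, so $\varphi$ is at most $|F|$-to-one. Thus $\varphi$ is a $2|F|$-regular map from the new stationary set to the old one. As $F$ does not depend on $\psi$, the new scheme is thin.
\endproof

\subsection{Proof of Theorem~\ref{thm-descent}}

We make two observations. First, after discarding the positions which cannot be reached from the root, all values of a scheme are at most its value at the root. Second, a thin scheme for $L_j$ gives one for $G_j$ with the same bound, by keeping the positions on which $H$ acts trivially.

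Suppose that $G_0$ has a thin scheme. Let $\alpha$ be the least ordinal such that some $G_j$ has a thin scheme bounded by $\omega^\alpha c$, for some finite $c$. By Lemma~\ref{lem-restrict}, for every $i\geq j$ the group $G_i$ has a thin scheme bounded by $\omega^\alpha cP_i$. Take $i\geq\max(j,c)$. By \eqref{eq-rapid} and Lemma~\ref{lem-reduce}, the group $L_{i+1}$ has a thin scheme bounded by $\omega^\alpha$.

If $\alpha=0$, then all values of this scheme are $0$. Every finite non-empty $L_{i+1}$-set is then the stationary set of a successor of the root, so the scheme is not thin.

If $\alpha>0$, the value at the root is less than $\omega^{\alpha'}c'$ for some $\alpha'<\alpha$ and some finite $c'$. Then $G_{i+1}$ has a thin scheme with this bound, contrary to the choice of $\alpha$. \qed

\section{Rigidity of odometers}\label{sec-proofs}

In this section we write $(G,S)$ for the marked group $G_0$.

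\subsection{Flexible spaces}

\begin{defn}
A \emph{flexible} $G$-space is a product $Y=\prod_{m\geq0}Y_m$ of finite $G$-sets, with the diagonal action, where each $Y_m$ has a distinguished fixed point $0$, and each finite transitive $G$-set embeds in $Y_m\setminus\{0\}$ for all large $m$.
\end{defn}

\begin{prop}\label{prop-rigid}
Let $Y$ be flexible, and let a countable group $\Lambda$ act by homeomorphisms on a Hausdorff space $\fZ$. Suppose that $f\colon Y\to\fZ$ is a continuous injection with $f(Gy)\subset\Lambda f(y)$ for all $y$. Then the action of $\Lambda$ is not free. Moreover, there are $j\geq1$, $R$, and a marked subgroup $\Lambda_0\subset\Lambda$, such that every finite $L_j$-set has an $R$-regular map to the $\Lambda_0$-set $\fZ$.
\end{prop}
\proof
For a tuple $\gamma\in\Lambda^S$, let $Y(\gamma)$ be the set of $y$ with $f(sy)=\gamma_sf(y)$ for all $s\in S$. These sets form a countable closed cover of $Y$.

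Define closed sets $Y^\beta$ by transfinite recursion, starting with $Y^0=Y$ and taking intersections at limit ordinals. If $Y^\beta\neq\emptyset$, Baire's theorem gives a tuple $\gamma^\beta$ such that $Y(\gamma^\beta)\cap Y^\beta$ has non-empty interior in $Y^\beta$. Remove this interior to obtain $Y^{\beta+1}$. Let $\rho(y)$ be the ordinal $\beta$ with $y\in Y^\beta\setminus Y^{\beta+1}$. The sets $\{\rho\leq\beta\}$ are open, and
\begin{equation}\label{eq-cocycle}
f(sy)=\gamma_s^{\rho(y)}f(y)\quad\text{for all }y\in Y,\ s\in S \ .
\end{equation}

We form a descent scheme. Its positions are the equivariant injections $\iota\colon O\to Y$ of finite $G$-sets, whose values have finitely many nonzero coordinates. The function on $O$ is $\rho\circ\iota$, and the root is the point $0$. Given $\psi\colon O'\to O$, assign to the orbits in $O'$ distinct large indices $m$, and embed each orbit in the corresponding $Y_m\setminus\{0\}$. Insert this embedding as the $m$-th coordinate of $\iota\circ\psi$ on that orbit. This gives an equivariant injection $\iota'$, which is as close to $\iota\circ\psi$ as we wish. So we can arrange that $\rho\circ\iota'\leq\rho\circ\iota\circ\psi$.

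By Theorem~\ref{thm-descent}, there is a position $\iota\colon O\to Y$ whose successors have a large family of stationary sets. Let $j$ and $R$ witness this. Let $\Lambda_0$ be marked by the finitely many elements $\gamma_s^{\rho(\iota x)}$, where $x\in O$ and $s\in S$. By \eqref{eq-cocycle}, the restriction of $f\circ\iota'$ to a stationary set is a $1$-regular map to the $\Lambda_0$-set $\fZ$. This proves the second claim.

The finite $L_j$-sets $\Omega_j\times\cdots\times\Omega_i$ are connected, by Lemma~\ref{lem-fibers}, and have unbounded size. Hence some stationary set has a component with more than $|O|$ points. It contains a path between distinct points $x,x'$ with $\psi x=\psi x'$. Multiply the elements given by \eqref{eq-cocycle} along this path. As the path is stationary, its image under $\psi$ gives the same product $\gamma\in\Lambda$. Thus $\gamma$ fixes $f(\iota\psi x)$, while it sends $f(\iota'x)$ to $f(\iota'x')\neq f(\iota'x)$. So the action is not free.
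\endproof

\subsection{A family of odometers}\label{subsec-family}

Let $O_m$ be the disjoint union of all actions of $G$ on the sets $\{1,\ldots,l\}$ with $l\leq m+1$. For a sequence of integers $n_i\geq2$, let
$$\fX=\prod_{i\geq0}\{0,\ldots,n_i-1\} \ ,$$
and let $t$ be the adding machine on $\fX$. We call the digits $x_{3m}$, $x_{3m+1}$ and $x_{3m+2}$ the \emph{guard}, \emph{control} and \emph{active} digits. Let $V_m$ be the finite set of pairs which consist of a set of binary words of length at most $m$, and a string of digits $(x_0,\ldots,x_{3m-1})$.

List the prime factors of $\xi$ with multiplicity, and group them in consecutive blocks. In this way we choose the $n_i$ so that
$$\prod_in_i=\xi \ ,\qquad n_{3m}\geq(m+1)|V_m| \ ,\qquad n_{3m+2}>2|O_m| \ .$$
Identify $O_m$ with the values $1,3,\ldots,2|O_m|-1$ of the digit $x_{3m+2}$, and let $G$ fix its other values. In particular, $G$ fixes $0$ and the maximal value. Define the binary word
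$$c^m(x)=(\min(x_1,1),\ \min(x_4,1),\ \ldots,\ \min(x_{3m+1},1)) \ .$$
Given $W\in\cW$, let $g\in G$ act on $x\in\fX$ by applying $g$ to each digit $x_{3m+2}$ with $c^m(x)\in W$, and leaving all other digits unchanged.

Let $\Gamma$ be the group of homeomorphisms of $\cW\times\fX$ generated by $t$ and this action of $G$, both fixing the first coordinate. Let $\Phi_W$ be its action on $\{W\}\times\fX$. It depends continuously on $W$. It permutes the cylinders of each length, and $t$ does so transitively. Hence $\Phi_W$ is an odometer of Steinitz order $\xi$.

\begin{lemma}\label{lem-gamma}
The group $\Gamma$ is amenable.
\end{lemma}
\proof
Fix $m$, and write $\cW\times\fX=V_m\times X'$, where $X'$ carries the remaining coordinates. Let $t'$ be the adding machine on the digits of $X'$. The sections of $t$ over the points of $V_m$ are $1$ and $t'$. The section of $g\in G$ over $v$ is $\theta_c(g)$, where $\theta_c$ is an action of $G$ on $X'$ which depends only on the control digits $c$ of $v$. Let $\Gamma'$ be the group marked by $t'$ and the tuples $\theta_c(S)$. By Lemma~\ref{lem-reiter}, $\e(\Gamma)\leq|V_m|\,\e(\Gamma')$.

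Put $N=n_{3m}$, and let $B$ be generated by the finitely many groups $t'^{-i}\theta_c(G)t'^i$ with $0\leq i<N$. We claim that $B$ is amenable.

For $x\in X'$, let $\ell\leq\infty$ be the index of the first non-maximal digit after $x_{3m}$. If $x_{3m}+i<N$, then $t'^i$ changes only $x_{3m}$. Otherwise, it also resets the digits strictly between $3m$ and $\ell$ to $0$, and adds $1$ to the digit $\ell$ when $\ell<\infty$. So $t'^{-i}\theta_c(g)t'^i$ changes only active digits of index at least $\ell$. On each of these it acts trivially, or by the given action, or, on the digit $\ell$ alone, by the shifted action $a\mapsto g(a+1)-1$. None of these makes the digit $\ell$ maximal. Hence $\ell$, the set of words, and all guard and control digits are constant on each $B$-orbit, and these data determine which alternative occurs.

The shifted action moves only even values, so it commutes with the given action. Consider the free product of copies of $G$ indexed by the pairs $(i,c)$. On each digit of each $B$-orbit, it acts through a homomorphism to $G\times G$ which sends each copy identically to one of the two factors, or trivially. There are finitely many such homomorphisms. Thus $B$ is a quotient of a subgroup of a finite power of $G$, which proves the claim.

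Let $\mu$ be a probability measure on $B$ which is almost invariant under the elements $t'^{-i}\theta_c(s)t'^i$. Then $N^{-1}\sum_{i<N}t'^i\mu$ is almost invariant under each $\theta_c(s)$, and $t'$ moves it by at most $2/N$. Hence $\e(\Gamma)\leq2|V_m|/N\leq2/(m+1)$ for every $m$.
\endproof

\subsection{Proof of Theorems~\ref{thm-main1} and \ref{thm-main3}}\label{subsec-proofmain}

Suppose that $W$ is well-founded. Then each $g\in G$ changes only finitely many digits of each $x\in\fX$, so $gx$ lies in the $t$-orbit of $x$. This proves Theorem~\ref{thm-main1}(1).

Suppose instead that there is a binary sequence $c$ for which the set $M=\{m\mid(c_0,\ldots,c_m)\in W\}$ is infinite. Given $m_0$, let $Y$ be the set of points whose guard digits are $0$, whose control digits are the $c_m$, and whose active digit $x_{3m+2}$ is $0$ unless $m\in M$ and $m\geq m_0$. Then $Y$ is a flexible $G$-space, contained in one cylinder of length $3m_0$.

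Let $f\colon U\to\fZ$ be a local embedding of $\Phi_W$. If $m_0$ is large, then $t^a(Y)\subset U$ for some $a$, and Proposition~\ref{prop-rigid} applies to $f\circ t^a$. This proves Theorem~\ref{thm-main1}(2). Since $H$ is a quotient of $L_j$, every finite $H$-set is an $L_j$-set with the same adjacency relation. So Theorem~\ref{thm-main3} follows as well, on taking for $W$ the set of all words. \qed

\subsection{Proof of Corollary~\ref{cor-main}}

Assign to a tree on $\mN$ the set of words $0^{a_0}10^{a_1}1\cdots0^{a_r}1$, where $(a_0,\ldots,a_r)$ runs over its nodes. This map is continuous, and the set of words is well-founded exactly when the tree is. The set of well-founded trees is complete coanalytic, and so is not analytic \cite[Section~27]{Kechris}. By Theorem~\ref{thm-main1}, $W$ is well-founded exactly when $\Phi_W$ is orbit equivalent to $\Phi_\emptyset$, and also exactly when it is stably orbit equivalent to $\Phi_\emptyset$. Borel preimages of analytic sets are analytic, and the corollary follows. \qed

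\subsection{Proof of Theorem~\ref{thm-main2}}

Take $H$ trivial, and let ${\mathcal R}\subset\mN^\mN$ be the set of rapid sequences. It is closed, and every initial segment of a rapid sequence has infinitely many possible next terms. So ${\mathcal R}$ is a perfect Polish space. For $\bp\in{\mathcal R}$, let $\Gamma^\bp$ be the group of Section~\ref{subsec-family}, and let $\Phi^\bp$ be its odometer for the set of all words. Let $N_\bp(R)$ be the least size of a finite non-empty set $F\subset\Gamma^\bp$ with $|\gamma F\triangle F|\leq|F|/R$ for every generator $\gamma$.

List the actions in $O_m$ lexicographically, and take each block of factors of $\xi$ as short as possible. The triviality of a given word in $G_0$ is a closed condition on $\bp$. It follows in turn that $O_m$, the integers $n_i$, the set of relations of $\Gamma^\bp$, and the function $N_\bp$ depend on $\bp$ in a Borel way.

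Suppose that $\Phi^\bp$ has a local embedding in $\Phi^{\bp'}$. Apply Proposition~\ref{prop-rigid} as in Section~\ref{subsec-proofmain} to obtain $j$ and $R$. After enlarging $R$, we can take $\Lambda_0=\Gamma^{\bp'}$ with its given marking.

For $i\geq j$, let $O\subset\Omega_i$ be an edge block, regarded as a transitive $K_E$-set with $2p_i^3$ points. By Lemma~\ref{lem-fibers}, it has a $P_i$-regular map to the $L_j$-set $\Omega_j\times\cdots\times\Omega_i$. So it has an $RP_i$-regular map $\varphi$ to the graph of $\Phi^{\bp'}$.

Let $F\subset\Gamma^{\bp'}$ realize $N_{\bp'}(C_0d_0RP_i)$. For $x\in O$, let $\mu_x$ be the law of $\gamma^{-1}\varphi(x)$, with $\gamma$ uniform in $F$. If $x$ and $y$ are adjacent, then $\|\mu_x-\mu_y\|_1\leq1/(C_0d_0)$. Applying \eqref{eq-poincare} to each coordinate and summing, we get $\mE_{x,y}\|\mu_x-\mu_y\|_1\leq1$. On the other hand, for each $x$, the supports of $\mu_x$ and $\mu_y$ are disjoint for all but at most $RP_i|F|^2$ points $y$. Hence $|O|\leq2RP_i|F|^2$. We have shown that there are $j$ and $R$ with
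\begin{equation}\label{eq-dominated}
p_i\leq RP_i\,N_{\bp'}(C_0d_0RP_i)^2\quad\text{for all }i\geq j \ .
\end{equation}

Note that $P_i$ depends only on $p_0,\ldots,p_{i-1}$. So for fixed $\bp'$, $j$ and $R$, the condition \eqref{eq-dominated} defines a closed nowhere dense set of $\bp$. The pairs $(\bp,\bp')$ which satisfy it for some $j$ and $R$ form a Borel set, which is therefore meager by the Kuratowski--Ulam theorem \cite[Theorem~8.41]{Kechris}. By Mycielski's theorem \cite[Theorem~19.1]{Kechris}, there is a Cantor set in ${\mathcal R}$ such that no ordered pair of distinct points of it lies in this meager set. The corresponding odometers prove the theorem. \qed

\section{Examples}\label{sec-examples}

We first show that the rigidity persists when the action is free outside a set which is both meager and null.

\begin{ex}\label{ex-free}
{\rm
Choose a decreasing chain of finite index normal subgroups $N_m\subset G$, which is cofinal among all subgroups of finite index, and choose distinct primes $\ell_m$. Let
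$$\fX=\prod_{m\geq0}\mF_{\ell_m}[G/N_m] \ .$$
The finitely generated amenable group $\mZ\wr G=\mZ[G]\rtimes G$ acts on $\fX$ by affine maps. Odometers of wreath products built from distinct primes were used for another purpose by Joseph \cite{Joseph}. The translations are dense by the Chinese remainder theorem, so this action is an odometer.

As $G$ is residually finite, a non-identity element of $\mZ\wr G$ acts as a non-identity affine map on all but finitely many factors. It fixes at most half of each such factor. So its fixed set has measure zero, and is nowhere dense. Thus the action is essentially free and topologically free.

Indicator functions of cosets embed each finite transitive $G$-set in all late factors. Hence the subgroups $\prod_{m\geq m_0}\mF_{\ell_m}[G/N_m]$ are flexible $G$-spaces, and each non-empty clopen set contains a translate of one of them. By Proposition~\ref{prop-rigid}, this odometer satisfies both conclusions of Theorem~\ref{thm-main3}.
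}
\end{ex}

\begin{ex}
{\rm
Let $H$ be the lamplighter group, which has exponential growth. Each ball in its Cayley graph embeds in a finite quotient. By Theorem~\ref{thm-main3}(2), the resulting odometer is not stably orbit equivalent to any action, free or not, of a group of subexponential growth.
}
\end{ex}

\begin{ex}
{\rm
The groups in the proof of Theorem~\ref{thm-main2} all have the same number of generators, so they are quotients of one surface group. Their odometers are then the monodromy actions of solenoidal surfaces over a common base, all with Steinitz order $\xi$. Homeomorphic solenoidal manifolds have return equivalent monodromy \cite[Theorem~1.1]{CHL}, so no two of these are homeomorphic. Theorem~\ref{thm-main2} says more: they are already distinguished by the partition of any clopen subset of the fiber into leaves.
}
\end{ex}

\end{document}
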